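\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Hyperbolic systems with quasi-trivial perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perturbation of a hyperbolic system is \emph{quasi-trivial} if it can be removed by a change of variables that is rational in the derivatives, but not by a polynomial one. Dubrovin, Liu and Zhang constructed such changes of variables for bihamiltonian perturbations. They asked how far this class can be enlarged and proposed the semi-Hamiltonian systems as candidates. We determine the possible leading terms. An analytic strictly hyperbolic system without linearly degenerate families has a quasi-trivial perturbation if and only if one of its characteristic families satisfies an explicit condition, which we call transparency. This condition forces the system to be semi-Hamiltonian if it has three components, or if its families are coupled generically, but not in general. We also prove that a quasi-trivial perturbation with dispersion in all but at most two families has a semi-Hamiltonian leading term. In several space variables there are no quasi-trivial perturbations unless the characteristic polynomial has a linear factor. In particular, the KP equation is not quasi-trivial.
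\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a system of $n$ equations
\begin{equation}\label{eq:system}
v_t=A(v)v_x,
\end{equation}
where the matrix $A$ is analytic and has pairwise distinct eigenvalues $\lambda_1,\ldots,\lambda_n$. A \emph{perturbation} of it is a formal system
\begin{equation}\label{eq:perturbation}
u_t=K(u)=A(u)u_x+\sum_{d\ge1}\eps^dK_d(u;u_x,u_{xx},\ldots),
\end{equation}
where $K_d$ is polynomial in the derivatives and homogeneous of degree $d+1$, with $\deg\p_x^mu=m$. Following \cite{DZ01,DLZ06}, a substitution
\begin{equation}\label{eq:reducing}
u=\Psi(v)=v+\sum_{d\ge1}\eps^dF_d(v;v_x,v_{xx},\ldots)
\end{equation}
is called a \emph{reducing transformation} if it takes \eqref{eq:system} into \eqref{eq:perturbation} and each $F_d$ is rational in the derivatives and homogeneous of degree $d$. If all $F_d$ are polynomial, then $\Psi$ is a \emph{Miura transformation} and the perturbation is \emph{trivial}. A non-trivial perturbation that has a reducing transformation is \emph{quasi-trivial}. The first example was the KdV equation \cite{BGI89}. Quasi-triviality later became one of the axioms in the theory of integrable hierarchies of topological type, where $\Psi$ encodes the genus expansion \cite{DZ01}.

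In \cite{DLZ06} Dubrovin, Liu and Zhang proved that every semisimple bihamiltonian perturbation has a reducing transformation. In Problem~2 of that paper they asked whether wider classes of perturbations of hyperbolic systems have one, and they pointed to the perturbations of Tsarev's semi-Hamiltonian systems \cite{Tsa91} as the natural candidate. For $n=1$, Dubrovin treated Hamiltonian perturbations up to order $\eps^4$ \cite{Dub06}, and Liu and Zhang showed that every perturbation of a nonlinear equation can be reduced if logarithms are allowed \cite{LZ06}. The extension to systems is raised again in \cite{LZ06,LWZ08}. For Hamiltonian perturbations of an integrable genuinely nonlinear system, Yang proved that reducibility and integrability are equivalent up to order $\eps^2$ \cite{Yan20}. In all these results the leading term is semi-Hamiltonian from the start. We are not aware of an earlier necessary condition on it.

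In this paper we find out which leading terms are possible. We call the $i$-th characteristic family of \eqref{eq:system} \emph{transparent} if the following three conditions hold.
\begin{itemize}
\item[(T1)] In suitable coordinates $(R,y^1,\ldots,y^{n-1})$ the system reads $R_t=\lambda_iR_x$, $y_t=B(R,y)y_x$, and the eigendirections of $B$ do not depend on $R$.
\item[(T2)] There is a nonvanishing function $H(R,y)$ such that $H_t=(\lambda_iH)_x$ on all solutions with constant $R$.
\item[(T3)] For each fixed $R$ the flow $y_{t'}=H^{-1}(\p_RB)(\lambda_i-B)^{-1}y_x$ commutes with the flow $y_t=By_x$.
\end{itemize}
A system is semi-Hamiltonian exactly when all its families are transparent (Lemma~\ref{lemma:tsarev}). Let $r_j$ be the eigenvector fields of $A$. Recall that the $i$-th family is \emph{linearly degenerate} if $r_i(\lambda_i)\equiv0$.

\begin{theorem}\label{theorem:main}
\textup{(a)} If the system \eqref{eq:system} has no transparent family, then every reducing transformation of every perturbation of it is a Miura transformation.

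\textup{(b)} If the $i$-th family is transparent, then some perturbation has a reducing transformation that is not a Miura transformation and whose denominators are powers of $R_x$. If this family is not linearly degenerate, the perturbation can be chosen to be non-trivial.

In particular, a system without linearly degenerate families has a quasi-trivial perturbation if and only if it has a transparent family.
\end{theorem}

No Hamiltonian structure or symmetry is assumed here, and the denominators in part (a) may contain derivatives of any order. The word ``transparent'' comes from the proof. The polar part of the first singular coefficient of $\Psi$ is a solution of the linearized system concentrated on one characteristic. It has to cross the waves of the other families without leaving a tail.

For $n\ge4$ a system with a transparent family need not even be diagonalizable (Example~\ref{example:wide}). The next theorem shows that, apart from such special cases, the candidate of \cite{DLZ06} is the only one. Put $a_{jk}:=r_k(\lambda_j)/(\lambda_k-\lambda_j)$. Let $\omega_i(u,z)=\lambda_i+O(z)$ be the eigenvalues of the matrix $A+\sum_{d\ge1}z^d\,\p K_d/\p u_{d+1}$, where $u_m=\p_x^mu$. They describe the dispersion law of \eqref{eq:perturbation} and are the Miura invariants of \cite{AL18}. We call the $i$-th family \emph{dispersive} if $\omega_i\ne\lambda_i$. This includes viscous corrections.

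\begin{theorem}\label{theorem:semi}
Suppose that the system \eqref{eq:system} has a quasi-trivial perturbation. Then it is semi-Hamiltonian in each of the following cases.

\textup{(a)} For every $i$, no three of the points $(\lambda_j,a_{ji})$, $j\ne i$, are collinear identically in $v$. This holds automatically if $n\le3$.

\textup{(b)} At least $n-2$ families are dispersive for the given perturbation.
\end{theorem}

The definitions above make sense for any number of space variables, and there the situation is more rigid.

\begin{theorem}\label{theorem:multi}
Consider an analytic system $v_t=\sum_{a=1}^{\nu}A^a(v)v_{x_a}$ with $\nu\ge2$. Suppose that for generic $v$ the polynomial $\det(\xi_0-\sum_a\xi_aA^a(v))$ has no linear factor over $\C$. Then every reducing transformation of every perturbation of this system is a Miura transformation.
\end{theorem}

These results describe the leading terms. We do not classify the quasi-trivial perturbations of a given leading term, and we do not consider the logarithmic transformations of \cite{LZ06}. For a linearly degenerate transparent family the perturbation in Theorem~\ref{theorem:main}(b) may be trivial, as the equation $v_t=0$ shows.

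After the preliminaries in Section~\ref{section:setup}, we prove the two parts of Theorem~\ref{theorem:main} in Sections~\ref{section:poles} and~\ref{section:construction}. Theorems~\ref{theorem:semi} and~\ref{theorem:multi} are proved in Sections~\ref{section:dispersion} and~\ref{section:multi}. Section~\ref{section:examples} contains examples, and two computations are postponed to Appendix~\ref{section:appendix}.

\section{Perturbations of hyperbolic systems}\label{section:setup}

Here we fix the algebraic setting and collect the formulae that we need for the unperturbed system.

\subsection{Differential polynomials and poles}

We work near a point of $\C^n$ where $A$ is holomorphic and has distinct eigenvalues. Let $\cO$ be the field of germs of meromorphic functions at this point. Let $\cA$ be the graded ring of polynomials over $\cO$ in the variables $v^\alpha_m=\p_x^mv^\alpha$, $m\ge1$, and let $\cK$ be its field of fractions. In \eqref{eq:perturbation} and \eqref{eq:reducing} we have $K_d\in\cA^n$ and $F_d\in\cK^n$. All our notions are invariant under changes of the coordinates $v^\alpha$.

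Denote by $\p_t$ the derivation defined by the \emph{unperturbed} system \eqref{eq:system}. Then $\Psi$ is a reducing transformation if and only if $\p_t\Psi=K(\Psi)$. Introduce the characteristic derivatives and the linearization of \eqref{eq:system}:
$$
D_j:=\p_t-\lambda_j\p_x,\qquad \ell X:=\p_tX-A\,\p_xX-dA(X)v_x.
$$

An irreducible polynomial $P\in\cA$ is a \emph{pole} of $\Psi$ if it divides the reduced denominator of a component of some $F_d$. A pole is homogeneous of positive degree. It does not divide $\p_xP$, because the quotient would have degree $1$, while $\p_xP$ has higher order than $P$ and $v_x$. We say that $P$ \emph{belongs to the $i$-th family} if $P$ divides $D_iP$. Denote by $\cA_P$ the localization of $\cA$ at the prime ideal $(P)$.

\begin{lemma}\label{lemma:pole}
Let $P$ be a pole of a reducing transformation, and let $d$ be minimal with $F_d\notin\cA_P^n$. Then $\ell F_d\in\cA_P^n$, and $P$ belongs to one of the families.
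\end{lemma}
\begin{proof}
The coefficient of $\eps^d$ in $\p_t\Psi=K(\Psi)$ expresses $\ell F_d$ as a polynomial over $\cA$ in $F_1,\ldots,F_{d-1}$ and their $x$-derivatives. This gives the first claim. Write $F_d=P^{-N}Y$, where $N\ge1$ and $Y\in\cA_P^n$ is nonzero modulo $P$. The coefficient of $P^{-N-1}$ in $\ell F_d$ gives $(\p_tP-A\,\p_xP)Y\equiv0$ modulo $P$. Hence $P$ divides $\det(\p_tP-A\,\p_xP)=\prod_jD_jP$.
\end{proof}

\subsection{The characteristic frame}

Let $\theta^1,\ldots,\theta^n$ be the $1$-forms dual to the holomorphic frame $r_1,\ldots,r_n$, and let $[r_k,r_l]=\sum_jc^j_{kl}r_j$. Put
$$
w^j=w^j_1:=\theta^j(v_x),\qquad w^j_m:=\p_x^{m-1}w^j.
$$
These elements freely generate $\cA$ over $\cO$. Since $\p_t\theta^j(v_x)-\p_x\theta^j(v_t)=d\theta^j(v_t,v_x)$, we have the classical wave interaction formula (cf.~\cite{Joh74})
\begin{equation}\label{eq:structure}
\p_tw^j=\p_x(\lambda_jw^j)+\sum_{k<l}c^j_{kl}(\lambda_l-\lambda_k)w^kw^l.
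\end{equation}
Linearizing the equation $\theta^j(v_t-\lambda_jv_x)=0$, we get for $Z=\sum_jZ^jr_j$
\begin{equation}\label{eq:linearization}
\theta^j(\ell Z)=D_jZ^j-w^j\,d\lambda_j(Z)-\sum_{k,l}c^j_{kl}(\lambda_l-\lambda_j)Z^kw^l.
\end{equation}
For a collection of functions $\mu=(\mu_j)$ let
\begin{align*}
E_{jk}(\mu)&:=r_k(\mu_j)-a_{jk}(\mu_k-\mu_j),\\
\Delta_{jkl}(\mu)&:=(\lambda_k-\lambda_j)(\mu_l-\mu_j)-(\lambda_l-\lambda_j)(\mu_k-\mu_j).
\end{align*}
Thus $\Delta_{jkl}(\mu)=0$ means that $\mu_m$ is an affine function of $\lambda_m$ for $m=j,k,l$. Formulae \eqref{eq:structure} and \eqref{eq:linearization} give, for $Z=\sum_j\mu_jw^jr_j$,
\begin{equation}\label{eq:hydro}
\theta^j(\ell Z)=\sum_{k\ne j}(\lambda_k-\lambda_j)E_{jk}(\mu)w^jw^k+\sum_{k<l}c^j_{kl}\Delta_{jkl}(\mu)w^kw^l.
\end{equation}

We will use a second grading on $\cA$. The \emph{length} of a monomial in the variables $w^j_m$ is its number of factors. The derivations $\p_x$ and $\p_t$ do not lower the length. The length-preserving parts of $\p_x$ and $D_j$ are the $\cO$-linear derivations
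$$
\p^0=\sum_{k,m}w^k_{m+1}\frac{\p}{\p w^k_m},\qquad D^0_j=\sum_{k,m}(\lambda_k-\lambda_j)w^k_{m+1}\frac{\p}{\p w^k_m}.
$$
If a polynomial depends on some $w^k_m$ with $k\ne j$ and $m$ is the largest possible, then its image under $D_j^0$ depends on $w^k_{m+1}$. Therefore
\begin{equation}\label{eq:kernel}
\ker D^0_j=\cO[w^j_1,w^j_2,\ldots].
\end{equation}

\subsection{Transparent families}

In terms of the frame, the conditions of transparency read as follows.
\begin{itemize}
\item[(T1)] $c^i_{jk}=c^j_{ik}=0$ whenever $i,j,k$ are distinct.
\end{itemize}
By the Frobenius theorem there is then a Riemann invariant $R$, and we normalize the frame by $\theta^i=dR$. The coordinates $y^a$ from the introduction are first integrals of $r_i$.
\begin{itemize}
\item[(T2)] There is a nonvanishing holomorphic function $H$ with $r_j(H)=a_{ij}H$ for all $j\ne i$.
\item[(T3)] The functions $\sigma_j:=a_{ji}/H$, $j\ne i$, satisfy the equations
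\begin{equation}\label{eq:frozen}
E_{jk}(\mu)=0,\qquad c^j_{kl}\Delta_{jkl}(\mu)=0\qquad\text{for distinct indices different from $i$}.
\end{equation}
\end{itemize}
By \eqref{eq:hydro}, the equations \eqref{eq:frozen} describe the commuting flows on the level sets of $R$. A different choice of $R$ or $H$ multiplies $\sigma$ by a function of $R$, which does not affect them.

Recall from \cite{Tsa91} that the system is \emph{semi-Hamiltonian} if it is diagonal in some coordinates $R^1,\ldots,R^n$ and, for $r_j=\p/\p R^j$, one has $r_l(a_{jk})=r_k(a_{jl})$ for all distinct $j,k,l$. The following lemma is proved in Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:tsarev}
\textup{(a)} All families of a semi-Hamiltonian system are transparent.

\textup{(b)} If at least $n-2$ families are transparent, then the system is semi-Hamiltonian.

\textup{(c)} If the $i$-th family is transparent and no three of the points $(\lambda_j,a_{ji})$, $j\ne i$, are identically collinear, then the system is semi-Hamiltonian.
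\end{lemma}

\subsection{Simple waves}

Fix $j$. By \eqref{eq:structure}, the ideal $J_j\subset\cA$ generated by all $w^k_m$ with $k\ne j$ is stable under $\p_x$ and $\p_t$. Let $\cW_j:=(\cA/J_j)[1/w^j]$. The computation in the last part of the next lemma is that of \cite[Lemma~3.2]{LZ06}.

\begin{lemma}\label{lemma:simple}
Let $Z\in\cW_j^n$ be homogeneous of degree $d\ge1$, and suppose that $\theta^k(\ell Z)=0$ for all $k\ne j$.

\textup{(a)} We have $Z^k=0$ for all $k\ne j$.

\textup{(b)} If the $j$-th family is linearly degenerate, then $\ell Z=0$.

\textup{(c)} If it is not linearly degenerate, $d\ge2$ and $\ell Z=0$, then $Z=0$.
\end{lemma}
\begin{proof}
For $k\ne j$, formula \eqref{eq:linearization} gives $\theta^k(\ell Z)=D_kZ^k-(\lambda_j-\lambda_k)w^j\sum_lc^k_{lj}Z^l$ in $\cW_j$. The component $Z^j$ does not occur here. The length-preserving part of this expression is $(\lambda_j-\lambda_k)\p^0Z^k$, and $\p^0$ is injective in positive degree. Applying this to the terms of lowest length in $(Z^k)_{k\ne j}$, we get (a).

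Write $w_m=w^j_m$ and $\kappa=r_j(\lambda_j)$. By (a), $\theta^j(\ell Z)=D_jZ^j-\kappa w_1Z^j$. In $\cW_j$ the derivation $D_j$ kills $\cO$, and $D_jw_m=\p_x^m(\lambda_jw_1)-\lambda_jw_{m+1}$. If $\kappa=0$, then $\p_x\lambda_j=0$, so $D_j=0$. This gives (b).

In general $D_jw_1=\kappa w_1^2$, and for $m\ge2$ the element $D_jw_m-(m+1)\kappa w_1w_m$ is a polynomial in $w_1,\ldots,w_{m-1}$. Order the monomials lexicographically, starting from the highest derivative. If $f\prod_mw_m^{e_m}$ is the leading term of $Z^j$, then $\theta^j(\ell Z)$ contains the term
$$
\kappa\Bigl(d-1+\sum_{m\ge2}e_m\Bigr)f\,w_1\prod_mw_m^{e_m}.
$$
It is nonzero under the assumptions of (c).
\end{proof}

\section{Poles of reducing transformations}\label{section:poles}

This section is devoted to the following statement, which implies Theorem~\ref{theorem:main}(a).

\begin{theorem}\label{theorem:poles}
If a pole of a reducing transformation belongs to the $i$-th family, then this family is transparent.
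\end{theorem}

Fix such a pole $P$ and the corresponding coefficient $F_d$ from Lemma~\ref{lemma:pole}. We write $\lambda=\lambda_i$ and $D=D_i$, so that $DP=\gamma P$ with $\deg\gamma=1$. In Section~\ref{subsection:riemann} we find the Riemann invariant $R$. In Section~\ref{subsection:expansion} we rewrite the condition on the polar part of $F_d$ as a system of ordinary differential equations with constraints. One of these equations gives (T2) in Section~\ref{subsection:lame}. In Sections~\ref{subsection:level} and~\ref{subsection:final} we restrict the system to the solutions with constant $R$ and obtain the remaining conditions.

\subsection{The Riemann invariant}\label{subsection:riemann}

\begin{lemma}\label{lemma:riemann}
We have $c^i_{jk}=0$ for all $j,k\ne i$.
\end{lemma}
\begin{proof}
Let $P_0$ be the nonzero part of $P$ of lowest length, and let $P_1$ be the part whose length is greater by one. Let $D^1$ be the part of $D$ that raises the length by one. Then
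$$
D^0P_0=0,\qquad D^0P_1+D^1P_0=\gamma P_0.
$$
By \eqref{eq:kernel}, $P_0$ is a nonconstant polynomial in the variables $w^i_m$. Fix distinct $j,k\ne i$. In the second equation keep the terms that consist of one factor $w^j_a$, one factor $w^k_b$ and factors $w^i_m$. If $P_1^{jk}$ is the corresponding part of $P_1$, then by \eqref{eq:structure}
$$
D^0P_1^{jk}+c^i_{jk}(\lambda_k-\lambda_j)\sum_m\frac{\p P_0}{\p w^i_m}(\p^0)^{m-1}(w^jw^k)=0.
$$
Substitute $w^j_a=\zeta_j^{a-1}$ and $w^k_b=\zeta_k^{b-1}$, where $\zeta_j=(\lambda_k-\lambda)\zeta$ and $\zeta_k=(\lambda-\lambda_j)\zeta$ for an indeterminate $\zeta$. The first term vanishes, since it acquires the factor $(\lambda_j-\lambda)\zeta_j+(\lambda_k-\lambda)\zeta_k=0$. We are left with
$$
c^i_{jk}\sum_m\frac{\p P_0}{\p w^i_m}(\lambda_k-\lambda_j)^m\zeta^{m-1}=0,
$$
and the sum is nonzero.
\end{proof}

So we can take $\theta^i=dR$ and choose coordinates $(R,y^1,\ldots,y^{n-1})$. Put
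$$
\kappa:=r_i(\lambda),\qquad \rho_m:=\p_x^mR,\qquad p^a_m:=D^my^a\qquad(m\ge1).
$$
Let $V:=\ker dR$, a fixed coordinate subspace. It is the image of $\lambda-A$, and $\lambda-A$ is invertible on it. The part of $p^a_m$ that is linear in $v_m$ is $dy^a((A-\lambda)^mv_m)$. It follows that the elements $\rho_m$ and $p^a_m$ freely generate $\cA$ over $\cO$. The equation $DR=0$ gives $D\rho_m=\sum_{b=1}^m\binom mb(\p_x^b\lambda)\rho_{m+1-b}$. Comparing degrees, we see that
\begin{equation}\label{eq:Drho}
D\rho_1=\lambda_x\rho_1,\qquad D\rho_m=(m\lambda_x+g_m\rho_1)\rho_m+h_m\quad(m\ge2),
\end{equation}
where $g_m\in\cO$ and $h_m$ does not depend on $\rho_m,\rho_{m+1},\ldots$.

For $m\ge0$ let $\cK_m$ be the field generated by $\cO$, all $p^a_l$ and $\rho_1,\ldots,\rho_m$. It is stable under $D$. The ideal $I:=(\rho_1,\rho_2,\ldots)$ is stable under $\p_x$ and $\p_t$, and we identify $\cK_0$ with the field of fractions of $\cA/I$. If $f\in\cK_0$ depends on some $p^a_l$ with $l$ the largest possible, then $Df$ depends on $p^a_{l+1}$. Hence
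\begin{equation}\label{eq:constants}
\text{if $f\in\cK_0$ and $Df=\gamma'f$ with $\gamma'\in\cA/I$ of degree $1$ or zero, then $f\in\cO$.}
\end{equation}
Applying this to the class of $P$, which has positive degree, we obtain
\begin{equation}\label{eq:PinI}
P\in I.
\end{equation}

\subsection{Expansion near a characteristic}\label{subsection:expansion}

Let $L$ be either $\cK_0$ or the field of fractions $L_P$ of $\cA/(P)$. Denote the natural map $\cA\to L$ by $g\mapsto\bar g$, and the derivation of $L$ induced by $D$ by a dot. On $L((s))$ define the commuting derivations
$$
\p_x\sum f_ms^m:=\sum mf_ms^{m-1},\qquad \p_t\sum f_ms^m:=\sum\dot f_ms^m+\bar\lambda\sum mf_ms^{m-1}.
$$
The Taylor expansion $g\mapsto\sum_m\overline{\p_x^mg}\,s^m/m!$ is a homomorphism $\cA\to L[[s]]$ that commutes with $\p_x$ and $\p_t$. We use it to let $\cA$ act on $L((s))$, so that $D$ is defined on $L((s))$ and $\ell$ on $L((s))^n$.

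The next lemma is an algebraic form of the transport equations for singularities \cite{CL56}. For $X\in L((s))^n$ with polar part $\sum_{m=1}^NX_ms^{-m}$ let $f(X):=(f_1,\ldots,f_N)\in L^N$, where $f_m:=dR(X_m)$.

\begin{lemma}\label{lemma:transport}
For each $N\ge1$ there are matrices $\Gamma$ and $Q$ with entries in $\cA$, independent of $L$, with the following property. Suppose that $X$ has a pole of order at most $N$, and $\ell X$ has at most a simple pole, with residue in $L\otimes V$. Then $f=f(X)$ satisfies $\dot f=\bar\Gamma f$, and the residue of $\ell X$ is $\bar Qf$. Moreover,
\begin{equation}\label{eq:top}
X_N=f_N\bar r_i,\qquad \dot f_N=\overline{(-N\lambda_x+\kappa\rho_1)}\,f_N.
\end{equation}
\end{lemma}
\begin{proof}
For $1\le m\le N+1$ the coefficient of $s^{-m}$ in $\ell X$ has the form
\begin{equation}\label{eq:coefficient}
(m-1)(\bar A-\bar\lambda)X_{m-1}+\dot X_m+\sum_{l\ge m}\bar M_{ml}X_l,
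\end{equation}
where $X_{N+1}=0$ and the matrices $M_{ml}$ over $\cA$ do not depend on $L$. The case $m=N+1$ gives $X_N=f_N\bar r_i$.

We continue by descending induction. Suppose that $X_m,\ldots,X_N$ and $\dot f_{m+1},\ldots,\dot f_N$ have been expressed as linear forms in $f_m,\ldots,f_N$ with coefficients in $\cA$. Applying $dR$ to \eqref{eq:coefficient} kills the first term and gives such an expression for $\dot f_m$. Hence we get one for $\dot X_m$. For $m\ge2$ the vanishing of \eqref{eq:coefficient} now determines the vector $X_{m-1}-f_{m-1}\bar r_i\in L\otimes V$. For $m=1$ we obtain the residue.

Finally, \eqref{eq:linearization} gives $dR(\ell X)=D(dR(X))-\rho_1d\lambda(X)$. The coefficient of $s^{-N}$ here gives the second formula in \eqref{eq:top}.
\end{proof}

Take $L=L_P$. The expansion of $P$ is $\overline{\p_xP}\,s+O(s^2)$, with a nonzero leading coefficient. So the Taylor expansion extends to a map $\cK\to L_P((s))$. If $F_d=P^{-N}Y$ as in the proof of Lemma~\ref{lemma:pole}, then the expansion $X$ of $F_d$ has a pole of order exactly $N$, with $X_N=\bar Y/(\overline{\p_xP})^N$, and $\ell X$ has no pole. We get a vector $f\in L_P^N$ such that
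\begin{equation}\label{eq:solution}
\dot f=\bar\Gamma f,\qquad \bar Qf=0,\qquad f_N\ne0,\qquad \deg f_N=d-N.
\end{equation}

\subsection{The function $H$}\label{subsection:lame}

\begin{lemma}\label{lemma:lame}
Condition \textup{(T2)} holds.
\end{lemma}
\begin{proof}
Say that a nonzero homogeneous element $f$ of one of our fields has \emph{weight} $e$ if $Df=(e\lambda_x+g\rho_1)f$ for some $g\in\cO$. Call $\deg f-e$ its \emph{defect}. By \eqref{eq:top} and \eqref{eq:solution}, $f_N$ has weight $-N$ and defect $d\ne0$. We will produce an element of $\cK_0$ with nonzero defect.

By \eqref{eq:PinI}, there is a largest $m\ge1$ such that $P$ depends on $\rho_m$. Then $L_P=L'(\rho_{m+1},\rho_{m+2},\ldots)$, where $L'=\cK_{m-1}[\rho_m]/(P)$ is a finite extension of $\cK_{m-1}$ that is stable under $D$. We use three operations.

First, let $\rho_l$, $l\ge2$, be the last of the independent variables $\rho$ on which $f$ depends, and write $f=f'\rho_l^b(1+O(\rho_l^{-1}))$. By \eqref{eq:Drho}, $f'$ has weight $e-bl$ and degree $\deg f-bl$. So the defect is unchanged. Repeating this, we get an element of $L'$ with defect $d$. If $m=1$, then $P$ is proportional to $\rho_1$ and $L'=\cK_0$, so we are done.

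Second, if $m\ge2$, take the norm from $L'$ to $\cK_{m-1}$. The logarithmic derivative of the norm is the trace of the logarithmic derivative, and $Df/f$ lies in $\cK_1\subset\cK_{m-1}$. So both the weight and the degree are multiplied by $[L':\cK_{m-1}]$. Using the first operation again, we get an element of $\cK_1$ with nonzero defect.

Third, write this element as $\rho_1^b(f'+O(\rho_1))$ with $0\ne f'\in\cK_0$. By \eqref{eq:Drho}, the weight and the degree both drop by $b$.

We have found a nonzero $f\in\cK_0$ with $Df=e\lambda_xf$ modulo $I$ and $e\ne\deg f$. By \eqref{eq:constants}, $f\in\cO$, so $e\ne0$. The equation for $f$ now says that $r_j(f)=e\,a_{ij}f$ for $j\ne i$. Therefore the holomorphic form $\sum_{j\ne i}a_{ij}\theta^j$ is closed along the level sets of $R$, and we take for $H$ the exponential of a primitive.
\end{proof}

\subsection{Restriction to a level set}\label{subsection:level}

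From now until the end of Section~\ref{section:poles} we work modulo $I$. By \eqref{eq:linearization}, the operator $\ell$ then preserves the space $(\cA/I)\otimes V$, and $\ell r_i$ lies in this space. Define
$$
\nabla:=H^{-1}(\lambda-A)^{-1}\ell\ \colon\ (\cA/I)\otimes V\to(\cA/I)\otimes V,\qquad S:=H^{-1}(\lambda-A)^{-1}\ell r_i.
$$
The vector $\nabla^mS$ is homogeneous of degree $m+1$.

\begin{lemma}\label{lemma:nilpotent}
We have $\nabla^mS=0$ for some $m<N$.
\end{lemma}
\begin{proof}
Put $Q_0:=Q$ and $Q_{b+1}:=DQ_b+Q_b\Gamma$. If $\dot f=\bar\Gamma f$, then $\bar Q_bf$ is the $b$-th derivative of $\bar Qf$. By \eqref{eq:solution}, all $N\times N$ minors of the matrix formed by the rows of $Q_0,Q_1,\ldots$ are divisible by $P$. By \eqref{eq:PinI}, this matrix has rank less than $N$ over $\cK_0$ as well.

Take $L=\cK_0$. We solve the equation $\dot f=\bar\Gamma f$ explicitly. Let $\xi\in sL[[s]]$ be defined by $\p_x\xi=H$. By (T2), $H_t=(\lambda H)_x$ modulo $I$. So $\p_t\xi-\lambda H$ does not depend on $s$, and it vanishes at $s=0$. Hence $D\xi=0$. For a function $g(\xi)$ and any $Y\in L((s))^n$ we get $\ell(gY)=g\,\ell Y+g'H(\lambda-A)Y$.

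Let $\delta_m:=(d/d\xi)^m\xi^{-1}$, and for $0\le m<N$ put
$$
X^{(m)}:=\delta_mr_i-\sum_{b=0}^{m-1}\delta_{m-1-b}(-\nabla)^bS.
$$
The sum in $\ell X^{(m)}$ telescopes:
$$
\ell X^{(m)}=\xi^{-1}H\,\Theta_m,\qquad\text{where}\quad \Theta_m:=(\lambda-A)(-\nabla)^mS.
$$
So Lemma~\ref{lemma:transport} applies to $X^{(m)}$, and the vector $f^{(m)}:=f(X^{(m)})$ satisfies $\bar Q_bf^{(m)}=D^b\Theta_m$. Since $dR(X^{(m)})=\delta_m$ has a pole of order exactly $m+1$, the vectors $f^{(0)},\ldots,f^{(N-1)}$ form a basis of $\cK_0^N$.

It follows that there is a nontrivial relation $\sum_mk_mD^b\Theta_m=0$ with $k_m\in\cK_0$, valid for all $b\ge0$. Choose it with the fewest nonzero coefficients and with one of them equal to $1$. Applying $D$ gives the shorter relation $\sum_m\dot k_mD^b\Theta_m=0$, so all $\dot k_m$ vanish. By \eqref{eq:constants}, $k_m\in\cO$. The vectors $\Theta_m$ have different degrees, so one of them is zero.
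\end{proof}

\subsection{Final step}\label{subsection:final}

\begin{lemma}\label{lemma:semisimple}
If $Y\in(\cA/I)\otimes V$ is homogeneous of degree at least $1$ and $\nabla^2Y=0$, then $\nabla Y=0$.
\end{lemma}
\begin{proof}
Suppose that $Z:=\nabla Y$ is nonzero. It has degree at least $2$, and $\ell Z=0$. By \eqref{eq:linearization} and \eqref{eq:kernel}, in the part of $Z$ of lowest length each component $Z^j$ depends only on the variables $w^j_m$. Hence the image of $Z$ in $\cW_j^n$ is nonzero for some $j\ne i$. Note that $I\subset J_j$.

We pass to $\cW_j$. By Lemma~\ref{lemma:simple}(c), the $j$-th family must be linearly degenerate. By part (a) of the same lemma, $Z^k=0$ for $k\ne j$. Since $\ell Y=H(\lambda-A)Z$, we can apply part (b) to $Y$. It gives $\ell Y=0$, so $Z=0$ in $\cW_j^n$. This is a contradiction.
\end{proof}

Lemmas~\ref{lemma:nilpotent} and~\ref{lemma:semisimple} show that $\nabla S=0$, that is, $\ell S=0$ modulo $I$. By \eqref{eq:linearization}, for $j\ne i$ we have
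$$
S^j=-\sigma_jw^j-\frac{1}{H(\lambda-\lambda_j)}\sum_{k\ne i,j}c^j_{ik}(\lambda_k-\lambda_j)w^k.
$$
The part of length one in the equation $\ell S=0$ says that $D^0_jS^j=0$. Therefore $c^j_{ik}=0$, which together with Lemma~\ref{lemma:riemann} is (T1). Now $S=-\sum_{j\ne i}\sigma_jw^jr_j$, and \eqref{eq:hydro} turns the equation $\ell S=0$ into (T3). This completes the proof of Theorem~\ref{theorem:poles}.

\section{Construction of quasi-trivial perturbations}\label{section:construction}

In this section we prove Theorem~\ref{theorem:main}(b). We first construct a commuting flow with a branch point on a level set of $R$. We then place the branch point at a critical value of $R$. This gives a formal solution of \eqref{eq:system} with poles at $R_x=0$, and the reducing transformation is chosen so as to cancel these poles.

Let the $i$-th family be transparent. We keep the notations $\lambda$, $D$, $\kappa$, $\rho_m$ and use coordinates $(R,y)$ with $r_i=\p_R$. We write $y^a_m=\p_x^my^a$.

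\subsection{A singular commuting flow}

The following lemma is proved in Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:recursion}
Let $(\mu_j)_{j\ne i}$ be a holomorphic solution of \eqref{eq:frozen}.

\textup{(a)} There is a holomorphic function $\mu_i$ such that $E_{ij}(\mu)=0$ for all $j\ne i$.

\textup{(b)} For any such $\mu_i$, the functions $E_{ji}(\mu)$, $j\ne i$, again solve \eqref{eq:frozen}.
\end{lemma}

Start from $\mu^{(0)}_j=0$ for $j\ne i$ and $\mu^{(0)}_i=1/H$. For $b\ge0$ put
$$
\mu^{(b+1)}_j:=-\frac{E_{ji}(\mu^{(b)})}{b-\frac12},\qquad j\ne i,
$$
and choose $\mu_i^{(b+1)}$ by Lemma~\ref{lemma:recursion}(a). This is a progressing wave expansion, of the kind used by Lax for entropies \cite{Lax71}.

Introduce a variable $\tau$, to be thought of as $\sqrt{R-\mathrm{const}}$. Extend the partial derivatives to $\cO((\tau))$ by $\p_R\tau=1/(2\tau)$ and $\p_{y^a}\tau=0$. Then $\p_x$ and $\p_t$ act on the ring $\cC:=\cO((\tau))[\rho_m,y^a_m]_{m\ge1}$. Let
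$$
\mu:=\sum_{b\ge0}\tau^{2b-3}\mu^{(b)},\qquad Z:=\sum_j\mu_jw^jr_j\in\cC^n.
$$
The equations $E_{ji}(\mu)=0$ are exactly our recursion. The equations $E_{jk}(\mu)=0$ with $k\ne i$ hold term by term. So do the equations $c^j_{kl}\Delta_{jkl}(\mu)=0$, where we use (T1) if $i\in\{j,k,l\}$. By \eqref{eq:hydro}, $\ell Z=0$. Hence the derivation
$$
\p_Z:=\sum_{\alpha}\sum_{m\ge0}(\p_x^mZ^\alpha)\frac{\p}{\p v^\alpha_m}
$$
of $\cC$ commutes with $\p_x$ and $\p_t$. Consequently, for a formal constant $h$ the series $e^{h\p_Z}v$ solves \eqref{eq:system}.

\subsection{A formal solution with poles}

Consider the ring of Laurent series
$$
\cB:=\cO[y^a_m,\rho_2^{\pm1},\rho_3,\rho_4,\ldots]((\rho_1))
$$
and its subring $\cB_+$ of power series in $\rho_1$. Both rings are stable under $\p_x$ and $\p_t$, and $\cA[\rho_1^{-1}]\cap\cB_+=\cA$.

Let $s=\rho_1/\rho_2+O(\rho_1^2)$ be the unique solution in $\rho_1\cB_+$ of the equation $\sum_{b\ge0}(-s)^b\rho_{b+1}/b!=0$. It is the distance to the critical point of $R$. The value at the critical point is given by the homomorphism
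$$
\cB_+\to\cB_+,\qquad g\mapsto g^\flat:=\sum_{b\ge0}\frac{(-s)^b}{b!}\p_x^bg.
$$
We have
$$
\p_x(g^\flat)=(1-\p_xs)(\p_xg)^\flat,\qquad \p_t(g^\flat)=(\p_tg)^\flat-(\p_ts)(\p_xg)^\flat.
$$
Since $\rho_1^\flat=0$ and $\rho_2^\flat$ is invertible, the case $g=\rho_1$ gives $\p_xs=1$ and $\p_ts=\lambda^\flat$. So in general $\p_x(g^\flat)=0$ and $\p_t(g^\flat)=(Dg)^\flat$.

Now $DR=0$. Moreover, $D\rho_2=2\lambda_x\rho_2+\lambda_{xx}\rho_1$ and $DH=(\lambda_x-\kappa\rho_1)H$, so $D(\rho_2/H^2)$ is divisible by $\rho_1$. Therefore the elements
$$
R^\flat\qquad\text{and}\qquad q:=(\rho_2/H^2)^\flat
$$
are killed by both $\p_x$ and $\p_t$. Note that
$$
R-R^\flat=\frac{\rho_1^2}{2\rho_2}\bigl(1+O(\rho_1)\bigr),\qquad q=\frac{\rho_2}{H^2}\bigl(1+O(\rho_1)\bigr).
$$
Hence the substitution $\tau=\sqrt{R-R^\flat}$ defines a homomorphism $\cC\to\cB[\sqrt{2\rho_2}]$ that commutes with $\p_x$ and $\p_t$. We apply it to $e^{h\p_Z}v$ with $h=\eps^{12}(2q)^{11/2}$. The element $\p_Z^bv$ has parity $(-1)^b$ in $\tau$, so the square roots cancel. We obtain a solution
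$$
\phi=v+\sum_{d\ge1}\eps^d\phi_d,\qquad \phi_d\in\cB^n,\qquad \p_t\phi=A(\phi)\p_x\phi.
$$
Here $\phi_d$ is homogeneous of degree $d$ and vanishes unless $12$ divides $d$. Also,
\begin{equation}\label{eq:leading}
dR(\phi_{12})=2^7H^{-12}\rho_2^7\rho_1^{-2}+O(\rho_1^{-1}).
\end{equation}

The exponent $12$ is chosen to keep $\rho_2$ out of the denominators. Define the \emph{size} of a monomial to be the sum of the exponents of all variables $\rho_m$, with $\tau$ counted as $\frac12$. The derivation $\p_x$ does not lower the size, and the partial derivatives $\p/\p v^\alpha_m$, $m\ge0$, lower it by at most $1$. Call a homogeneous series of degree $d$ in $\cB$ \emph{admissible} if all its monomials have size at least $1+d/3$.

\begin{lemma}\label{lemma:size}
\textup{(a)} The components of $\phi_d$ are admissible.

\textup{(b)} The polar part in $\rho_1$ of an admissible series belongs to $\cA[\rho_1^{-1}]$.
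\end{lemma}
\begin{proof}
The $R$-component of $Z$ is $\mu_i\rho_1=O(\tau^{-3})\rho_1$, and the other components are $O(\tau^{-1})$. So all of them have size at least $-\frac12$, and $\p_Z^bv$ has size at least $1-\frac32b$. All monomials of $s$ have size $0$, all monomials of $R-R^\flat$ have size $1$, and all monomials of $q$ have size at least $1$. Hence $\phi_{12b}$ has size at least $1-\frac32b+\frac{11}2b=1+4b$. This is (a).

Consider a monomial in which $\rho_1$ and $\rho_2$ have exponents $e_1$ and $e_2$. All other variables have nonnegative exponents, so $3\cdot\text{size}-\text{degree}\le2e_1+e_2$. In an admissible series we get $2e_1+e_2\ge3$, and $e_1<0$ implies $e_2>0$.
\end{proof}

\subsection{Cancelling the poles}

The substitution $v\mapsto\phi$ is defined by Taylor's formula. It gives a homomorphism $\cA[\rho_1^{-1}][[\eps]]\to\cB[[\eps]]$, which commutes with $\p_x$ and $\p_t$ because $\phi$ is a solution. Define $F_d$ recursively as minus the polar part of the coefficient of $\eps^d$ in
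$$
\phi+\sum_{l<d}\eps^lF_l(\phi).
$$
Suppose that $F_1,\ldots,F_{d-1}$ are admissible and lie in $\cA[\rho_1^{-1}]^n$. In Taylor's formula each partial derivative lowers the size by at most $1$, and it comes with a factor $\eps^e\p_x^m\phi_e$ of size at least $1+e/3$. So the coefficient of $\eps^d$ above is admissible. By Lemma~\ref{lemma:size}(b), $F_d$ is admissible and lies in $\cA[\rho_1^{-1}]^n$.

Put $\Psi:=v+\sum\eps^dF_d$. By construction, $\psi:=\Psi(\phi)$ has coefficients in $\cB_+$. Since $\Psi$ is invertible, the equation $K(\Psi)=\p_t\Psi$ defines a series $K=Av_x+\sum\eps^dK_d$, where $K_d\in\cA[\rho_1^{-1}]^n$ has degree $d+1$. Substituting $\phi$, we get
$$
K(\psi)=\p_t\psi\in\cB_+[[\eps]]^n.
$$
If $K_l\in\cA^n$ for all $l<d$, then the coefficient of $\eps^d$ in this equation shows that $K_d\in\cB_+^n$, and hence $K_d\in\cA^n$. By induction, $K$ is a perturbation of \eqref{eq:system}, and $\Psi$ is its reducing transformation. By \eqref{eq:leading}, $\Psi$ is not a Miura transformation.

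\subsection{Non-triviality}

Suppose that $\kappa\ne0$ and that a Miura transformation $\Phi=v+\eps^dX+O(\eps^{d+1})$ also reduces $K$. We have $K_1=\ldots=K_{11}=0$ and $K_{12}=\ell F_{12}$. If $d<12$, then $\ell X=0$. In this case $e^{-\eps^d\p_X}v$ is a Miura transformation that preserves \eqref{eq:system}, and composing $\Phi$ with it increases $d$. So we may assume that $d=12$.

Then $\ell(F_{12}-X)=0$. By \eqref{eq:leading}, the image of $F_{12}-X$ in $\cW_i^n$ is nonzero. This contradicts Lemma~\ref{lemma:simple}(c) and completes the proof of Theorem~\ref{theorem:main}.

\section{Dispersion and the semi-Hamiltonian property}\label{section:dispersion}

Here we prove Theorem~\ref{theorem:semi}. Part (a) follows from Theorem~\ref{theorem:main}(a) and Lemma~\ref{lemma:tsarev}(c). Part (b) follows from Theorem~\ref{theorem:poles}, Lemma~\ref{lemma:tsarev}(b) and the next statement.

\begin{theorem}\label{theorem:dispersion}
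If the $i$-th family is dispersive for a perturbation, then every reducing transformation of this perturbation has a pole that belongs to the $i$-th family.
\end{theorem}

\subsection{Diagonalization of the linearized system}

We use the formal diagonalization method of \cite{MSY87}. Let $\cA'$ be the localization of $\cA$ at all poles of a reducing transformation $\Psi$. The substitution $u=\Psi(v)$ is an automorphism of $\cA'[[\eps]]$, and we use it to write everything in the variables $u$. Then $\p_t$ becomes the derivation $\hat\p_t=\p_t+O(\eps)$ defined by \eqref{eq:perturbation}.

Consider the rings of pseudo-differential operators
$$
\cP:=\cA((\p_x^{-1}))[[\eps]]\subset\cP':=\cA'((\p_x^{-1}))[[\eps]].
$$
An element of $\cP'$ has order at most $1$ if this is true for each of its coefficients in $\eps$. Let $K_*:=\sum_m(\p K/\p u_m)\p_x^m$, and define $\Psi_*$ and $(Av_x)_*$ in the same way. Differentiating the equation $\p_t\Psi=K(\Psi)$, we get
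\begin{equation}\label{eq:intertwining}
(\hat\p_t-K_*)\circ\Psi_*=\Psi_*\circ(\hat\p_t-(Av_x)_*).
\end{equation}

There is an invertible matrix $U$ over $\cP$ such that
$$
U^{-1}\circ(\hat\p_t-K_*)\circ U=\hat\p_t-\diag(\Lambda_1,\ldots,\Lambda_n),\qquad \Lambda_j^0:=\Lambda_j|_{\eps=0}=\lambda_j\p_x+\text{lower order terms}.
$$
Indeed, for $\eps=0$ we pass to the frame $r_j$ and remove the off-diagonal terms of orders $0,-1,\ldots$ one after another, which requires only division by $\lambda_j-\lambda_k$. At each further order in $\eps$ we have to invert the maps
$$
\beta_{jk}\colon g\mapsto\p_t(g)-\Lambda^0_jg+g\Lambda^0_k,\qquad j\ne k.
$$
They send $f\p_x^m$ to $(\lambda_k-\lambda_j)f\p_x^{m+1}$ plus lower order terms. So they are bijective, both over $\cA$ and over $\cA'$.

Let $\widetilde U$ and $\tL_j$ be obtained from $U|_{\eps=0}$ and $\Lambda_j^0$ by evaluating their coefficients at $v=\Psi^{-1}(u)$. They diagonalize $\hat\p_t-(Av_x)_*$, and $\tL_j\in\cP'$ has order at most $1$. By \eqref{eq:intertwining}, the matrix $U^{-1}\Psi_*\widetilde U=1+O(\eps)$ intertwines two diagonal operators. Since the maps $\beta_{jk}$ are injective, it is diagonal. If $G\in1+\eps\cP'$ is its $i$-th entry, then
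\begin{equation}\label{eq:gauge}
\hat\p_t-\Lambda_i=G\circ(\hat\p_t-\tL_i)\circ G^{-1}.
\end{equation}

Setting all derivatives of $u$ to zero and replacing $\p_x$ by $z$ defines a homomorphism from $\cP$ to the commutative ring $\cO((z^{-1}))[[\eps]]$. We call it the \emph{symbol}. It kills $\hat\p_t(g)$ for all $g\in\cP$. So the symbols of the operators $\Lambda_j$ are the eigenvalues of the symbol of $K_*$, and the symbol of $\Lambda_i$ is $z\,\omega_i(u,\eps z)$.

\subsection{Proof of Theorem~\ref{theorem:dispersion}}

Suppose that no pole of $\Psi$ belongs to the $i$-th family. We claim that for each $d$ we can arrange $G=1+O(\eps^d)$ in \eqref{eq:gauge}, by changing $\Lambda_i\in\cP$ without changing its symbol, and changing $\tL_i$ within the operators of order at most $1$. The terms $\Lambda_i^0$ will stay the same.

Let $G=1+\eps^dg+O(\eps^{d+1})$ with $g=\sum_mg_m\p_x^m$. By \eqref{eq:gauge}, the coefficient of $\eps^d$ in $\Lambda_i-\tL_i$ is $\p_t(g)-[\Lambda^0_i,g]$. So for $m\ge2$ the coefficient of $\p_x^m$ in this operator lies in $\cA$. It is equal to
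$$
D_ig_m+m(\p_x\lambda_i)g_m+\ldots,
$$
where the dots stand for an $\cA$-linear combination of the elements $g_l$, $l>m$, and their $x$-derivatives. Suppose that these $g_l$ lie in $\cA$. If $g_m$ had a pole $P$, then $D_ig_m$ would have a pole of higher order, because $P$ does not divide $D_iP$. This is impossible. By descending induction, $g_m\in\cA$ for all $m\ge2$.

Put $g_+:=\sum_{m\ge2}g_m\p_x^m$ and $g_-:=g-g_+$. Conjugate $\hat\p_t-\Lambda_i$ by $e^{-\eps^dg_+}\in\cP$, which does not change the symbol. Conjugate $\hat\p_t-\tL_i$ by $e^{\eps^dg_-}$, which keeps the order at most $1$, since such operators form a Lie algebra stable under $\hat\p_t$. Then $G$ is replaced by $e^{-\eps^dg_+}Ge^{-\eps^dg_-}=1+O(\eps^{d+1})$, and the claim follows.

If $G=1+O(\eps^d)$, then $\Lambda_i\equiv\tL_i$ modulo $\eps^d$. Hence $z\,\omega_i(u,\eps z)$ has degree at most $1$ in $z$ modulo $\eps^d$, for every $d$. This means that $\omega_i=\lambda_i$, so the family is not dispersive.\qed

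\section{Several space variables}\label{section:multi}

In this section we prove Theorem~\ref{theorem:multi}. Now $\cA$ is the ring of polynomials over $\cO$ in all partial derivatives $v_\beta$, where $\beta$ is a nonzero multi-index and $\deg v_\beta=|\beta|$. Put $A(\xi):=\sum_a\xi_aA^a$ and $\chi(\xi_0,\xi):=\det(\xi_0-A(\xi))$.

Suppose that a reducing transformation has a pole $P$, and let $m\ge1$ be the order of $P$. The proof of Lemma~\ref{lemma:pole} shows that $P$ divides $\chi(\p_tP,\p_{x_1}P,\ldots,\p_{x_\nu}P)$. Since $P$ is irreducible, over a generic point $v$ we can fix an $m$-jet at which $P=0$ and the covector-valued polynomial
$$
\pi(\xi):=\sum_{|\beta|=m}\frac{\p P}{\p v_\beta}\xi^\beta
$$
is nonzero.

The vector $(\p_tP,\p_{x_1}P,\ldots,\p_{x_\nu}P)\in\C^{\nu+1}$ is an affine function of the derivatives of order $m+1$, and its values lie in the cone $\chi=0$. Therefore the image $W$ of the linear part of this function lies in the cone as well. Taking $v_\beta=\xi^\beta r$ for $|\beta|=m+1$, where $r\in\C^n$, we see that $W$ contains the vector
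$$
\bigl(\pi(\xi)A(\xi)r,\ (\pi(\xi)r)\,\xi\bigr).
$$
So the projection of $W$ to $\C^\nu$ contains all $\xi$ with $\pi(\xi)\ne0$, and hence it is surjective. Thus $W$ is a hyperplane on which $\chi$ vanishes, and $\chi$ has a linear factor. This contradicts the assumption.\qed

\section{Examples and applications}\label{section:examples}

We first illustrate the construction of Section~\ref{section:construction}, and then apply the negative results to some familiar equations.

\subsection{Systems with a transparent family}

\begin{example}
For the equation $v_t=vv_x$ we can take $R=v$ and $H=1$. Then $F_{12}=2^7\p_x(v_{xx}^6/v_x)$, and the perturbation is
$$
u_t=uu_x+17\cdot2^7\eps^{12}\p_x(u_{xx}^6)+O(\eps^{24}).
$$
\end{example}

\begin{example}\label{example:wide}
Let $y_t=B_0(y)y_x$ be any strictly hyperbolic system, with eigenvalues $b_j$, and let $h(y)_t=g(y)_x$ be a conservation law of it. Consider the system
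$$
R_t=\bigl((h+R)R-g-\tfrac12R^2\bigr)R_x,\qquad y_t=\bigl((h+R)B_0-g-\tfrac12R^2\bigr)y_x
$$
near a point where $h+R\ne0$ and $R\ne b_j$ for all $j$. Let $i$ be the index of the new family. Condition (T1) is clear. We have $a_{ij}=-r_j(h)/(h+R)$ and $a_{ji}=-1/(h+R)$. So (T2) holds with $H=1/(h+R)$, and (T3) holds because $\sigma_j=-1$. Finally, $\p_R\lambda_i=h+R\ne0$. By Theorem~\ref{theorem:main}, this system has a quasi-trivial perturbation.

If $B_0$ is not diagonalizable by a change of coordinates, then neither is the whole system. Hence for $n\ge4$ the assumptions in Theorem~\ref{theorem:semi} cannot be dropped.
\end{example}

\subsection{Systems without quasi-trivial perturbations}

\begin{example}
In Lagrangian coordinates the equations of gas dynamics are
$$
p_t=-C(p,\eta)^2u_x,\qquad u_t=-p_x,\qquad \eta_t=0,
$$
where $p$ is the pressure, $u$ the velocity and $\eta$ the entropy. The acoustic eigenforms $dp\pm C\,du$ are integrable only if $\p C/\p\eta\equiv0$. Otherwise, for instance for an ideal gas, the system is not diagonalizable. By Theorem~\ref{theorem:semi}(a), it then has no quasi-trivial perturbations at all.
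\end{example}

\begin{example}
Let $b_1,b_2,b_3$ be distinct constants. Consider the Hamiltonian system
$$
u^\alpha_t=\p_x\frac{\delta}{\delta u^\alpha}\int\Bigl(\frac12\sum_\beta b_\beta(u^\beta)^2+u^1u^2u^3-\frac{\eps^2}2\sum_\beta(u^\beta_x)^2\Bigr)dx,\qquad\alpha=1,2,3.
$$
Near $u=0$ we have
$$
\theta^1=du^1+\frac{u^3du^2}{b_1-b_2}+\frac{u^2du^3}{b_1-b_3}+O(|u|^2),
$$
so $\theta^1\wedge d\theta^1\ne0$ and the leading term is not diagonalizable. Since $\omega_j=\lambda_j+z^2$, the perturbation is non-trivial by Theorem~\ref{theorem:dispersion}. By Theorem~\ref{theorem:semi}, it has no reducing transformation. Thus the theorem of \cite{DLZ06} does not extend to all systems with one Hamiltonian structure (cf.~the question in \cite{Dub08}).
\end{example}

\begin{example}
Write the KP equation $(u_t-uu_x-\eps^2u_{xxx})_x=u_{yy}$ as an evolutionary system with time $y$:
$$
u_y=w_x,\qquad w_y=u_t-uu_x-\eps^2u_{xxx}.
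$$
The characteristic polynomial of its leading term is the irreducible quadric $\xi_y^2-\xi_x(\xi_t-u\xi_x)$. A Miura transformation conjugates the symbols of the linearizations at constant solutions. For KP the determinant of this symbol depends on $\eps$, so the perturbation is non-trivial. By Theorem~\ref{theorem:multi}, this system has no reducing transformation, in contrast with its KdV reduction.
\end{example}

\appendix

\section{Computations in the characteristic frame}\label{section:appendix}

Here we prove Lemmas~\ref{lemma:tsarev} and~\ref{lemma:recursion}. For distinct $j,k,l$ consider Tsarev's expression
$$
T^j_{kl}:=r_l(a_{jk})+a_{jk}a_{jl}-a_{jk}a_{kl}-a_{jl}a_{lk}.
$$
If $[r_k,r_l]=0$, then for arbitrary functions $\mu_j,\mu_k,\mu_l$ a direct substitution gives
\begin{multline}\label{eq:identity}
r_l(E_{jk})-a_{jl}(E_{lk}-E_{jk})-r_k(E_{jl})+a_{jk}(E_{kl}-E_{jl})\\
=T^j_{lk}(\mu_l-\mu_j)-T^j_{kl}(\mu_k-\mu_j),
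\end{multline}
where $E_{jk}=E_{jk}(\mu)$ and so on. For $\mu=(\lambda_j)$ the left-hand side vanishes, so
\begin{equation}\label{eq:Tlambda}
T^j_{lk}(\lambda_l-\lambda_j)=T^j_{kl}(\lambda_k-\lambda_j).
\end{equation}
Also $T^j_{kl}-T^j_{lk}=r_l(a_{jk})-r_k(a_{jl})$. Hence, if $[r_k,r_l]=0$, the three conditions $T^j_{kl}=0$, $T^j_{lk}=0$ and $r_l(a_{jk})=r_k(a_{jl})$ are equivalent. Finally, if (T2) holds, then
\begin{equation}\label{eq:Tsigma}
E_{jk}(\sigma)=H^{-1}T^j_{ik},\qquad j,k\ne i.
\end{equation}

\subsection{Proof of Lemma~\ref{lemma:tsarev}}

For a diagonal system take $r_j=\p/\p R^j$. Then all $c^j_{kl}$ vanish. Condition (T2) says that $T^i_{jk}=0$ for all $j,k$, and by \eqref{eq:Tsigma} condition (T3) says that $T^j_{ik}=0$ for all $j,k$. So the $i$-th family of a diagonal system is transparent if and only if Tsarev's conditions hold for all triples of indices containing $i$. This gives (a).

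In (b), every triple of distinct indices contains the index of a transparent family. By (T1), $c^j_{kl}=0$ for all distinct $j,k,l$. So each $\theta^j$ is integrable, and the system is diagonal in suitable coordinates. The previous paragraph now applies.

In (c), we have $\Delta_{jkl}(\sigma)\ne0$ for all distinct $j,k,l\ne i$. Then (T1) and (T3) show that $c^j_{kl}=0$ for all distinct indices, so again the system can be diagonalized. It remains to check Tsarev's conditions for $j,k,l\ne i$. Identity \eqref{eq:identity} with $\mu=\sigma$ and equation \eqref{eq:Tlambda} are two linear equations for $T^j_{kl}$ and $T^j_{lk}$. Their determinant is $\pm\Delta_{jkl}(\sigma)$, so $T^j_{kl}=0$.\qed

\subsection{Proof of Lemma~\ref{lemma:recursion}}

By (T2), the equation $E_{ij}(\mu)=0$ is equivalent to $r_j(H\mu_i)=\mu_jr_j(H)$. So for part (a) we must check that the form $\alpha_\mu:=\sum_{j\ne i}\mu_jr_j(H)\theta^j$ is closed along the level sets of $R$. For distinct $k,l\ne i$ we have
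$$
d\alpha_\mu(r_k,r_l)=r_k\bigl(\mu_lr_l(H)\bigr)-r_l\bigl(\mu_kr_k(H)\bigr)-\sum_{j\ne i}c^j_{kl}\mu_jr_j(H).
$$
Using $E_{kl}(\mu)=E_{lk}(\mu)=0$, we rewrite the right-hand side as a linear form over $\cO$ in $\mu_k$, $\mu_l$ and those $\mu_j$ for which $c^j_{kl}\ne0$. By \eqref{eq:frozen}, there are $f,g\in\cO$ such that $\mu_m=f+g\lambda_m$ for all these indices $m$. So it is enough to evaluate the linear form on the two solutions $\mu_m=1$ and $\mu_m=\lambda_m$ of \eqref{eq:frozen}. For them the restrictions of $\alpha_\mu$ to a level set are $dH$ and $d(\lambda_iH)$, which are closed. This proves (a).

For part (b), put $\mu'_j:=E_{ji}(\mu)$. By (T1), $[r_i,r_k]$ is a multiple of $r_k$. Rescaling the fields $r_k$, $k\ne i$, does not affect the statement, so we may assume that they commute with $r_i$. By (T3), \eqref{eq:Tsigma} and \eqref{eq:Tlambda}, we have $T^j_{ik}=T^j_{ki}=0$. Since $E_{jk}(\mu)=E_{ik}(\mu)=0$, identity \eqref{eq:identity} for the indices $(j,i,k)$ becomes
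$$
r_k(\mu'_j)-a_{jk}(\mu'_k-\mu'_j)=0.
$$
This is the first equation in \eqref{eq:frozen}.

Now let $c^j_{kl}\ne0$ for some distinct $j,k,l\ne i$. Write $\mu_m=f+g\lambda_m$ for $m=j,k,l$. Since $r_i(\lambda_m)=a_{mi}(\lambda_i-\lambda_m)$, we get
$$
\mu'_m=r_i(f)+r_i(g)\lambda_m+(f+g\lambda_i-\mu_i)H\sigma_m,\qquad m=j,k,l.
$$
By (T3), $\Delta_{jkl}(\sigma)=0$. Hence $\Delta_{jkl}(\mu')=0$, which is the second equation in \eqref{eq:frozen}.\qed

\begin{thebibliography}{MSY87}

\bibitem[AL18]{AL18} A. Arsie, P. Lorenzoni, {\it Flat $F$-manifolds, Miura invariants and integrable systems of conservation laws}, Journal of Integrable Systems 3 (2018), arXiv:1709.10300.

\bibitem[BGI89]{BGI89} V. A. Baikov, R. K. Gazizov, N. Kh. Ibragimov, {\it Approximate symmetries and formal linearization}, Journal of Applied Mechanics and Technical Physics 30 (1989), 204--212.

\bibitem[CL56]{CL56} R. Courant, P. D. Lax, {\it The propagation of discontinuities in wave motion}, Proceedings of the National Academy of Sciences of the USA 42 (1956), 872--876.

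\bibitem[Dub06]{Dub06} B. Dubrovin, {\it On Hamiltonian perturbations of hyperbolic systems of conservation laws, II: universality of critical behaviour}, Communications in Mathematical Physics 267 (2006), 117--139.

\bibitem[Dub08]{Dub08} B. Dubrovin, {\it On universality of critical behaviour in Hamiltonian PDEs}, American Mathematical Society Translations, Series 2, 224 (2008), 59--109, arXiv:0804.3790.

\bibitem[DLZ06]{DLZ06} B. Dubrovin, S.-Q. Liu, Y. Zhang, {\it On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations}, Communications on Pure and Applied Mathematics 59 (2006), 559--615, arXiv:math/0410027.

\bibitem[DZ01]{DZ01} B. Dubrovin, Y. Zhang, {\it Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem[Joh74]{Joh74} F. John, {\it Formation of singularities in one-dimensional nonlinear wave propagation}, Communications on Pure and Applied Mathematics 27 (1974), 377--405.

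\bibitem[Lax71]{Lax71} P. D. Lax, {\it Shock waves and entropy}, in {\it Contributions to Nonlinear Functional Analysis}, Academic Press, New York, 1971, 603--634.

\bibitem[LWZ08]{LWZ08} S.-Q. Liu, C.-Z. Wu, Y. Zhang, {\it On properties of Hamiltonian structures for a class of evolutionary PDEs}, Letters in Mathematical Physics 84 (2008), 47--63.

\bibitem[LZ06]{LZ06} S.-Q. Liu, Y. Zhang, {\it On quasitriviality and integrability of a class of scalar evolutionary PDEs}, Journal of Geometry and Physics 57 (2006), 101--119, arXiv:nlin/0510019.

\bibitem[MSY87]{MSY87} A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, {\it The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems}, Russian Mathematical Surveys 42 (1987), no.~4, 1--63.

\bibitem[Tsa91]{Tsa91} S. P. Tsarev, {\it The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Mathematics of the USSR-Izvestiya 37 (1991), 397--419.

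\bibitem[Yan20]{Yan20} D. Yang, {\it Hamiltonian perturbations at the second order approximation}, arXiv:2002.00823.

\end{thebibliography}

\end{document}
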